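\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\vec}[1]{\mathbf{#1}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\step}{\Rightarrow}
\newcommand{\steps}{\overset{*}{\Rightarrow}}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\Post}{Post}
\DeclareMathOperator{\Succ}{Succ}
\DeclareMathOperator{\Acc}{Acc}
\DeclareMathOperator{\Cl}{Cl}

\title{A Short Proof of Effective Semilinearity\\ for Two-Dimensional Branching VASS}
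\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Branching vector addition systems with states (BVASS) are counter systems whose runs are trees. Bizi\`ere, Hilaire, Leroux and Sutre proved that in dimension two their reachability sets are semilinear and can be computed. We give a short and elementary proof of this theorem. We first capture all reachable configurations except for those on finitely many lines, and then remove these lines one at a time. The proof needs no well-quasi-order on runs, and it does not assume Hopcroft and Pansiot's theorem on two-dimensional VASS, which it reproves as a special case.
\end{abstract}

\section{Introduction}\label{sec:intro}

A vector addition system with states (VASS) is a finite automaton that updates non-negative counters by adding integer vectors. Hopcroft and Pansiot~\cite{HP79} showed that with two counters the reachability set is semilinear and computable, and that with three counters it need not be semilinear. Branching VASS (BVASS) also have rules that add up several configurations. They arise in linear logic~\cite{GGS04} and in the study of equational tree automata~\cite{VG05}.

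Bizi\`ere, Hilaire, Leroux and Sutre~\cite{BHLS25} extended the two-counter theorem to BVASS. Their algorithm builds an acyclic graph of linear sets. To prove that it terminates, they extract a suitable infinite subgraph from a non-terminating execution and show that the cones along it stabilize. Bizi\`ere, Leroux and Sutre~\cite{BLS26a} later found a shorter proof, the simplest that we know of. They derive a well-quasi-order on runs from Kruskal's tree theorem, prove that it has the amalgamation property, and deduce that runs of bounded Strahler number suffice. A fixpoint iteration then lifts the results of Hopcroft and Pansiot to branching systems.

\paragraph{Contributions.}
We give a direct proof that the reachability set of a $2$-BVASS has a computable semilinear presentation (Theorem~\ref{thm:main}). The algorithm applies the rules and accelerates all loops, in any fair order. Call a set of configurations \emph{tame} if it is covered after finitely many rounds. We prove that the reachability set is tame, by induction on the number of rules. The induction step has two parts.
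\begin{enumerate}
\item The reachability set is contained in the union of a tame set and finitely many lines.
\item A reachability set that is contained in such a union is tame.
\end{enumerate}
The second part is a one-dimensional pumping argument, and it is what makes the first part easy. Since finitely many lines may be ignored, we do not have to find the right periods for every reachable configuration. One configuration per residue class is enough, and we may take it so far from the axes that the non-negativity constraints play no role.

Compared with~\cite{BLS26a}, this proof does without Kruskal's theorem, amalgamation and the rearrangement of runs. It also does without the theorem of~\cite{HP79}, so the branching and non-branching cases are settled by a single argument. The only results that we use without proof are the textbook facts on semilinear sets and cones stated in Section~\ref{sec:prelim}.

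\paragraph{Related Work.}
Several of our ingredients are known. From~\cite{BHLS25} we take the step relation, which views a branch of a run as a VASS run, and the idea of decomposing a branch into cycles after replacing its side inputs by finitely many representatives. Our representatives are supplied by the induction hypothesis. The planar argument in Corollary~\ref{cor:cone} is a form of the cone stabilization of~\cite{BHLS25}, which builds on~\cite{HP79}; see also the sequential cones of~\cite{CLLP19}. Our loops correspond to Leroux's transformer relations~\cite{Ler12}. Leroux and Sutre~\cite{LS04} showed that generic acceleration computes the reachability set of a $2$-VASS. They, and later Blondin et al.~\cite{B+21}, treat configurations near the axes separately from the others. Lemma~\ref{lem:one-line} is akin to the use of increasing cycles and residue classes for $1$-BVASS in~\cite{GHLT16}.

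Handling most of a cone at once and leaving a remainder of smaller dimension is a theme of the invariant-based approach to reachability~\cite{Ler12}. With that approach, Bizi\`ere, Leroux and Sutre~\cite{BLS26b} recently showed that reachability for branching systems is decidable in every dimension. Their invariants are over-approximations of the reachability set. The method of~\cite{BLS26a} also goes beyond dimension two: for instance, it gives effective semilinearity for five-dimensional BVASS with a single state. We do not recover these results.

\paragraph{Outline.}
Sections~\ref{sec:prelim} and~\ref{sec:bvass} fix the notation and the model. Section~\ref{sec:algo} gives the algorithm. Section~\ref{sec:tame} proves its partial correctness and introduces tame sets. The second part above is proved in Section~\ref{sec:lines}. The first part and the theorem are proved in Section~\ref{sec:termination}.

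\section{Preliminaries}\label{sec:prelim}

\paragraph{Vectors.}
The components of $\vec x\in\Q^2$ are $\vec x(1)$ and $\vec x(2)$. The order $\le$ and congruences are understood componentwise, and $\vec x\gg\vec y$ means that $\vec x(i)>\vec y(i)$ for both $i$. Sums of sets are taken elementwise, and $\N\vec v=\{k\vec v\mid k\in\N\}$. A \emph{form} is a non-zero linear map $\Q^2\to\Q$ with integer coefficients.

\paragraph{Periodic sets and semilinear sets.}
A set of vectors is \emph{periodic} if it contains $\vec 0$ and is closed under addition. The least periodic set containing $\vec A$ is written $\Per(\vec A)$. A \emph{linear} set is a set $\vec b+\Per(\vec V)$ with $\vec b\in\N^2$ and $\vec V\subseteq\N^2$ finite. A \emph{semilinear} set is a finite union of linear sets, and the list of their pairs $(\vec b,\vec V)$ is a \emph{presentation} of it. The semilinear sets are exactly the sets definable in Presburger arithmetic, the translations in both directions are effective, and inclusion is decidable~\cite{GS66}. A Presburger-definable subset of $\N$ is ultimately periodic.

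\paragraph{Cones.}
We write $\Con(\vec A)$ for the set of linear combinations of vectors of $\vec A$ with non-negative rational coefficients. The first two items below are the theorems of Minkowski--Weyl and Carath\'eodory in the plane~\cite[Chapter~7]{Sch86}.

\begin{fact}\label{fact:cones}
\leavevmode
\begin{enumerate}
\item A subset of $\Q^2$ equals $\Con(\vec A)$ for some finite $\vec A\subseteq\Z^2$ if, and only if, it is defined by finitely many inequalities $\ell(\vec x)\ge0$ where $\ell$ is a form.
\item For finite $\vec A\subseteq\Z^2$, each vector of $\Con(\vec A)$ is a non-negative combination of at most two linearly independent vectors of $\vec A$.
\item For finite $\vec A\subseteq\Z^2$, there is $m\ge1$ such that $\Con(\vec A)\cap m\Z^2\subseteq\Per(\vec A)$.
\end{enumerate}
\end{fact}
For the third item, apply the second to $\vec x\in\Con(\vec A)\cap\Z^2$. By Cramer's rule, the coefficients have a common denominator $m$ that depends only on $\vec A$. Hence $m\vec x\in\Per(\vec A)$.

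\paragraph{Graphs.}
Our graphs are finite and directed, and may have parallel edges. Each edge has a \emph{displacement} in $\Z^2$, and the displacement of a path is the sum of those of its edges. A \emph{cycle} is a non-empty path that ends where it starts. It is \emph{elementary} if its edges have distinct sources. The displacement of a cycle is a sum of displacements of elementary cycles formed from its edges.

\section{Branching VASS}\label{sec:bvass}

A \emph{$2$-BVASS} is a pair $\B=(Q,\Delta)$ of a finite non-empty set $Q$ of \emph{states} and a finite set $\Delta\subseteq Q^*\times\Z^2\times Q$ of \emph{rules}. The rule $(p_1\cdots p_k,\vec a,q)$ has \emph{input states} $p_1,\dots,p_k$, where $k\ge0$, and \emph{output state} $q$. The model of~\cite{BHLS25} is the case where the input states of each rule are distinct.

A \emph{configuration} is an element of $Q\times\N^2$, written $q(\vec x)$, and $q(\vec X)$ stands for $\{q\}\times\vec X$. A set of configurations is \emph{linear} if it is $q(\vec X)$ with $\vec X$ linear. Semilinear sets and presentations are then defined as before. For a set $C$ of configurations, let
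\[
\Post(C)=\Bigl\{q(\vec y)\in Q\times\N^2 \Bigm| (p_1\cdots p_k,\vec a,q)\in\Delta,\ \ p_1(\vec x_1),\dots,p_k(\vec x_k)\in C,\ \ \vec y=\vec a+\textstyle\sum_j\vec x_j\Bigr\}.
\]
We call $p_1(\vec x_1),\dots,p_k(\vec x_k)$ the \emph{premises} of this rule application and $q(\vec y)$ its \emph{conclusion}. The \emph{reachability set} $R$ of $\B$ is the least set such that $\Post(R)\subseteq R$. It is the union of the increasing sequence $\Post^n(\emptyset)$, and $\Post(R)=R$. A \emph{run} is a finite tree in which each node carries a rule and a configuration, the latter being the conclusion of that rule applied to the configurations of the children. Thus $R$ is the set of configurations at the roots of runs.

We write $c\step c'$, and speak of a \emph{step}, if $c'$ is the conclusion of a rule application in which one premise is $c$ and all the other premises are in $R$. These other premises are the \emph{side inputs} of the step. In a run, the branch from any node to the root is a sequence of steps. Let $\steps$ be the reflexive and transitive closure of $\step$, and let $\Succ(C)=\{c'\mid \exists c\in C: c\steps c'\}$. Clearly $\Succ(R)=R$. By keeping the same rules and side inputs, we see that
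\begin{equation}\label{eq:shift}
p(\vec x)\steps q(\vec y)\quad\text{implies}\quad p(\vec x+\vec u)\steps q(\vec y+\vec u)\quad\text{for all }\vec u\in\N^2.
\end{equation}

\section{Reachability Set Computation by Acceleration}\label{sec:algo}

\begin{definition}
A \emph{loop} of $\B$ is a tuple $\theta=(q,\vec x,\vec u,\vec v)$ with $q\in Q$ and $\vec x,\vec u,\vec v\in\N^2$ such that $q(\vec x+\vec u)\steps q(\vec x+\vec v)$. Its \emph{acceleration} maps a set $C$ of configurations to
\[
\Acc_\theta(C)=\{q(\vec y+k\vec v)\mid k\in\N,\ \vec y\in\vec x+\N^2,\ q(\vec y+k\vec u)\in C\}.
\]
\end{definition}

\begin{example}
Take a single state $q$ and the rules $(\varepsilon,(1,0),q)$, $(qq,(0,0),q)$ and $(q,(-2,1),q)$. The first rule produces $q(1,0)$. With this side input, the second rule gives the loop $(q,(1,0),\vec 0,(1,0))$, whose acceleration produces $q(n,0)$ for all $n\ge1$. The third rule gives the loop $(q,\vec 0,(2,0),(0,1))$. Its acceleration then produces $q(\N^2\setminus\{\vec 0\})$, which is $R$.
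\end{example}

The set $R$ is recursively enumerable, uniformly in $\B$. Hence so are the relation $\steps$ and the set of loops, which is not empty. Fix a computable enumeration $\theta_0,\theta_1,\dots$ of all loops, possibly with repetitions.

\paragraph{Algorithm.}
Compute presentations of the sets
\[
S_0=\emptyset,\qquad S_{n+1}=S_n\cup\Post(S_n)\cup\bigcup_{i\le n}\Acc_{\theta_i}(S_n),
\]
and return the first $S_n$ that satisfies $\Post(S_n)\subseteq S_n$.

\medskip
The operators $\Post$ and $\Acc_\theta$ are defined by Presburger formulas, since the vectors of $\theta$ are constants. So each $S_n$ has a computable presentation, and the stopping test is decidable.

\section{Partial Correctness and Tame Sets}\label{sec:tame}

\begin{definition}
A set of configurations is \emph{tame} if it is contained in $S_n$ for some $n$.
\end{definition}

\begin{lemma}\label{lem:correct}
Every tame set is contained in $R$. If $R$ is tame, then the algorithm terminates and returns $R$.
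\end{lemma}
\begin{proof}
Let $\theta=(q,\vec x,\vec u,\vec v)$ be a loop and let $\vec y\in\vec x+\N^2$. Using~\eqref{eq:shift} to exchange one copy of $\vec u$ for one copy of $\vec v$ at a time, we get $q(\vec y+k\vec u)\steps q(\vec y+k\vec v)$. Hence $\Acc_\theta(R)\subseteq R$, and by induction $S_n\subseteq R$ for all $n$. By the definition of $R$, the set $S_n$ therefore passes the stopping test exactly when $S_n=R$.
\end{proof}

We use the following consequences of the definition without further mention. Tame sets are closed under subsets, finite unions, $\Post$ and every $\Acc_\theta$. Every finite subset of $R$ is tame, because $\Post^n(\emptyset)\subseteq S_n$. Every tame set is covered by finitely many tame linear sets. Finally, if $\B'$ is obtained from $\B$ by deleting rules, then every set that is tame for $\B'$ is tame for $\B$. Indeed, the rules and loops of $\B'$ are rules and loops of $\B$, so by induction each set $S_n$ of $\B'$ is tame for $\B$.

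The next lemma says that periods can be carried along steps and that loops create new ones.

\begin{lemma}\label{lem:periods}
Let $p(\vec x)$ be a configuration and $\vec P\subseteq\N^2$ a periodic set such that $p(\vec x+\vec P)$ is tame.
\begin{enumerate}
\item If $p(\vec x)\steps q(\vec y)$, then $q(\vec y+\vec P)$ is tame.
\item If $p(\vec x+\vec u)\steps p(\vec x+\vec v)$ with $\vec u\in\vec P$ and $\vec v\in\N^2$, then $p(\vec x+\vec P+\N\vec v)$ is tame.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1) it suffices to treat one step. Its side inputs form a finite set $F\subseteq R$, and $q(\vec y+\vec P)\subseteq\Post(p(\vec x+\vec P)\cup F)$. For (2), the tuple $\theta=(p,\vec x,\vec u,\vec v)$ is a loop. Since $\vec P+\N\vec u\subseteq\vec P$, we have $p(\vec x+\vec P+\N\vec v)\subseteq\Acc_\theta(p(\vec x+\vec P))$.
\end{proof}

\section{Elimination of Lines}\label{sec:lines}

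A \emph{line} is a set of configurations $q(\vec b+\N\vec w)$ with $\vec b,\vec w\in\N^2$. We allow $\vec w=\vec 0$, so singletons are lines. For a form $\ell$ and an integer $k$, the set of solutions of $\ell(\vec x)=k$ in $\N^2$ is either finite or equal to some $\vec b+\N\vec w$. This gives the following fact.

\begin{fact}\label{fact:strip}
If a form is bounded above and below on $\vec X\subseteq\N^2$, then $q(\vec X)$ is covered by finitely many lines.
\end{fact}

A set of configurations is \emph{almost tame} if it is contained in the union of a tame set and finitely many lines. These lines need not be contained in $R$. The goal of this section is to show that $R$ is tame as soon as it is almost tame. We begin with a single line.

\begin{lemma}\label{lem:one-line}
If $H$ is a line and $F\subseteq H$ is tame, then $\Succ(F)\cap H$ is tame.
\end{lemma}
\begin{proof}
Let $H=q(\vec b+\N\vec w)$. If $\vec w=\vec 0$, then $\Succ(F)\cap H$ is a finite subset of $R$. So assume $\vec w\ne\vec 0$ and write $h_n=q(\vec b+n\vec w)$. After enlarging $F$ to some $S_i\cap H$, we may assume that $\{n\mid h_n\in F\}$ is ultimately periodic.

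Say that $h_n$ \emph{has period} $m\ge1$ if $\{h_{n+km}\mid k\in\N\}$ is tame. It then also has every positive multiple of $m$ as a period. By ultimate periodicity, all but finitely many elements of $F$ share a period. Taking a common multiple, we can write $F=F_0\cup F_1$, where $F_0$ is a finite set of configurations that have no period, and all elements of $F_1$ have the same period $m$.

By Lemma~\ref{lem:periods}(1), every element $h_n$ of $\Succ(F_1)\cap H$ has period $m$. Taking the least such $n$ in each residue class modulo $m$, we cover $\Succ(F_1)\cap H$ by at most $m$ tame sets.

If $h_n\in F_0$ and $h_n\steps h_{n'}$, then $n'\le n$. Otherwise Lemma~\ref{lem:periods}(2), with $\vec P=\{\vec 0\}$, would give $h_n$ the period $n'-n$. So $\Succ(F_0)\cap H$ is a finite subset of $R$, and it is tame too.
\end{proof}

\begin{lemma}\label{lem:lines}
If $R$ is almost tame, then $R$ is tame.
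\end{lemma}
\begin{proof}
For a set $\Gamma$ of configurations, call $X$ \emph{$\Gamma$-closed} if $\Post(X)\cap\Gamma\subseteq X$, and let $\Cl_\Gamma(S)$ be the least $\Gamma$-closed set containing $S$. We claim that if $\Gamma$ is a finite union of lines, then $\Cl_\Gamma(S)$ is tame for every tame $S$. The proof is by induction on the number of lines, starting from $\Cl_\emptyset(S)=S$.

Suppose that the claim holds for $\Gamma$, let $H$ be a line, and let $S$ be tame. By the induction hypothesis and Lemma~\ref{lem:one-line}, the sets
\[
S'=\Cl_\Gamma(S),\qquad F=\Post(S')\cap H,\qquad X=\Cl_\Gamma\bigl(S'\cup(\Succ(F)\cap H)\bigr)
\]
are tame. As $S\subseteq X$, it is enough to show that $X$ is $H$-closed.

Let $Z=S'\cup\Succ(F)$, which is a subset of $R$. Consider a rule application with premises in $Z$ and conclusion $c\in\Gamma\cup H$. If some premise is in $\Succ(F)$, then so is $c$. Otherwise all premises are in $S'$, so $c\in S'$ when $c\in\Gamma$, and $c\in F$ when $c\in H$. Thus $Z$ is both $\Gamma$-closed and $H$-closed. The first property gives $X\subseteq Z$, and the second then gives $\Post(X)\cap H\subseteq Z\cap H\subseteq X$. This proves the claim.

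Now let $R\subseteq S\cup\Gamma$, where $S$ is tame and $\Gamma$ is a finite union of lines. The set $X=\Cl_\Gamma(S)$ is tame, so $\Post(X)\subseteq R\subseteq S\cup\Gamma$. Since $X$ contains $S$ and is $\Gamma$-closed, we get $\Post(X)\subseteq X$. Hence $R\subseteq X$.
\end{proof}

\section{Termination}\label{sec:termination}

We prove that $R$ is tame by induction on the number of rules. For $\delta\in\Delta$, let $R_\delta$ be the reachability set of $(Q,\Delta\setminus\{\delta\})$. In the lemmas of this section we assume the induction hypothesis:
\begin{equation}\label{eq:IH}\tag{IH}
R_\delta\text{ is tame for every }\delta\in\Delta.
\end{equation}
Our aim is to show that $R$ is almost tame. In Section~\ref{sec:cycles} we split $R$ into finitely many parts, each lying in a translate of a finitely generated cone. In Section~\ref{sec:available} we show that the non-negative directions of such a cone can all be obtained as periods of tame sets. In Section~\ref{sec:wrap} we check that these tame sets miss only finitely many lines.

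\subsection{Cycle Decomposition}\label{sec:cycles}

By~\eqref{eq:IH}, the set $T=\bigcup_{\delta\in\Delta}\Post(R_\delta)$ is tame. Here $\Post$ refers to the whole system $\B$. Fix a finite family $\LL$ of tame linear sets that covers $T$, and write each $L\in\LL$ as $q_L(\vec b_L+\Per(\vec V_L))$.

\begin{lemma}\label{lem:first}
Let $q$ be the output state of a rule. Every run whose root is not in $T$ contains a configuration of $T$ with state $q$.
\end{lemma}
\begin{proof}
Let $\delta$ be a rule with output state $q$. Since $R_\delta\subseteq\Post(R_\delta)\subseteq T$, the run uses $\delta$. Take a deepest node that uses $\delta$. Its premises are in $R_\delta$, so its configuration is in $T$.
\end{proof}

In particular, the state of every reachable configuration is $q_L$ for some $L\in\LL$.

We define a graph $\G$ with vertex set $Q$. It has one edge for each choice of a rule $(p_1\cdots p_k,\vec a,q)$, an index $i\in\{1,\dots,k\}$, and sets $L_j\in\LL$ with $q_{L_j}=p_j$ for all $j\ne i$. This edge goes from $p_i$ to $q$ and has displacement $\vec a+\sum_{j\ne i}\vec b_{L_j}$. Its \emph{periods} are the vectors of $\bigcup_{j\ne i}\vec V_{L_j}$. Steps and edges are related in two ways.
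\begin{itemize}
\item If $p(\vec x)\step q(\vec y)$, then $\G$ has an edge from $p$ to $q$. This follows from the remark after Lemma~\ref{lem:first}.
\item If an edge from $p$ to $q$ has displacement $\vec d$, and $\vec x,\vec x+\vec d\in\N^2$, then $p(\vec x)\step q(\vec x+\vec d)$. Indeed, the configurations $q_L(\vec b_L)$ are reachable. So any given path from $p$ can be \emph{followed}, as a sequence of steps, from every $p(\vec x)$ in which both components of $\vec x$ are large enough.
\end{itemize}
For a state $q$, let $\vec A_q\subseteq\Z^2$ consist of the displacements of the elementary cycles and the periods of the edges that lie inside the strongly connected component of $q$ in $\G$. This set is finite. For $L\in\LL$, let
\[
\vec Y_L=\{\vec z\in\N^2\mid q_L(\vec z)\in\Succ(L)\ \text{ and }\ \vec z\in\vec b_L+\Per(\vec V_L\cup\vec A_{q_L})\}.
\]

\begin{lemma}\label{lem:decomposition}
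We have $R\subseteq\bigcup_{L\in\LL}q_L(\vec Y_L)$.
\end{lemma}
\begin{proof}
We use induction on the size of a run with root $q(\vec z)$. If $q(\vec z)\in T$ we are done, since $L\subseteq q_L(\vec Y_L)$ for all $L\in\LL$. Otherwise, by Lemma~\ref{lem:first}, some node of the run carries a configuration $q(\vec z_0)$ that belongs to some $L\in\LL$. The branch from this node to the root shows that $q(\vec z)\in\Succ(L)$. It remains to prove that $\vec z-\vec z_0\in\Per(\vec A_q)$.

Let $r(\vec z')$ be a side input of this branch. We claim that there is $L'\in\LL$ with
\begin{equation}\label{eq:side}
q_{L'}=r\quad\text{and}\quad\vec z'\in\vec b_{L'}+\Per(\vec V_{L'}\cup\vec A_q).
\end{equation}
This is clear if $r(\vec z')\in T$. If not, the subrun rooted at $r(\vec z')$ contains a configuration with state $q$, again by Lemma~\ref{lem:first}. So $\G$ has a path from $q$ to $r$. It also has a path from $r$ to $q$, because $r(\vec z')\steps q(\vec z)$. Hence $\vec A_r=\vec A_q$, and~\eqref{eq:side} follows from the induction hypothesis for the subrun.

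Choosing such an $L'$ for each side input turns the branch into a cycle of $\G$ through $q$. The displacement $\vec d$ of this cycle is in $\Per(\vec A_q)$, by decomposition into elementary cycles. Each $\vec V_{L'}$ consists of periods of an edge of the cycle, so $\vec V_{L'}\subseteq\vec A_q$, and~\eqref{eq:side} gives $\vec z'-\vec b_{L'}\in\Per(\vec A_q)$. Finally, $\vec z-\vec z_0$ is the sum of $\vec d$ and of the vectors $\vec z'-\vec b_{L'}$ over all side inputs.
\end{proof}

\subsection{Available Periods}\label{sec:available}

Fix $L=q(\vec b+\Per(\vec V))$ in $\LL$, and put
\[
\vec Y=\vec Y_L,\qquad\vec A=\vec V\cup\vec A_q,\qquad\vec K=\Con(\vec A)\cap\Q_{\ge0}^2.
\]
In this subsection we assume that $\vec Y$ contains a vector $\vec b+\vec w$ with $\vec w\gg\vec 0$, and we fix such a $\vec w$.

\begin{definition}
A finite set $\vec G$ with $\vec V\cup\{\vec w\}\subseteq\vec G\subseteq\N^2$ is \emph{available} if, for all $\vec z\in\vec Y$ and $m\ge1$, there is $\vec x\in\N^2$ such that $\vec x\equiv\vec z\pmod m$ and $q(\vec x+\Per(\vec G))$ is tame.
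\end{definition}

\begin{lemma}\label{lem:start}
The set $\vec V\cup\{\vec w\}$ is available.
\end{lemma}
\begin{proof}
Let $\vec P=\Per(\vec V\cup\{\vec w\})$. For every $\vec z\in\vec Y$ there is $\vec u\in\Per(\vec V)$ with $q(\vec b+\vec u)\steps q(\vec z)$. Taking $\vec z=\vec b+\vec w$ and applying Lemma~\ref{lem:periods}(2) to the tame set $L$, we find that $q(\vec b+\vec P)$ is tame. For an arbitrary $\vec z\in\vec Y$, its subset $q(\vec b+\vec u+\vec P)$ is then tame, and so is $q(\vec z+\vec P)$ by Lemma~\ref{lem:periods}(1). We can thus take $\vec x=\vec z$.
\end{proof}

The period $\vec w$ lets us move far from the axes. From there we can travel through the component of $q$, collect a new period, and return to the same residue class.

\begin{lemma}\label{lem:extend}
Let $\vec G$ be available, and let $\vec g=\vec u+\lambda\vec v$ with $\vec u\in\Con(\vec G)$, $\lambda\in\Q_{\ge0}$ and $\vec v\in\vec A$. If $\vec g\ge\vec 0$, then $\vec g\in\Con(\vec G')$ for some available $\vec G'\supseteq\vec G$.
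\end{lemma}
\begin{proof}
If $\vec v\in\vec V$, take $\vec G'=\vec G$. So let $\vec v\in\vec A_q$. After multiplying $\vec g$ by a positive integer, we may assume that $\vec u\in\Per(\vec G)$ and $\lambda\in\N$. We show that $\vec G'=\vec G\cup\{\vec g\}$ is available. By the definition of $\vec A_q$, there is a cycle $\pi$ starting at $q$ such that
\begin{enumerate}
\item[(a)] $\pi$ contains an edge $e$ that has $\vec v$ as a period, or
\item[(b)] $\pi$ visits a state $r$ at which a cycle $\sigma$ of displacement $\vec v$ starts.
\end{enumerate}
Let $\vec z\in\vec Y$ and $m\ge1$, and take $\vec x\equiv\vec z\pmod m$ such that $q(\vec x+\Per(\vec G))$ is tame. Both properties are preserved when $m\vec w$ is added to $\vec x$. Since $\vec w\gg\vec 0$, we may therefore assume that $\pi^m$ can be followed from $q(\vec x)$ and, in case~(b), that $\sigma^\lambda$ can be followed from the configuration reached at the first visit to $r$. By Lemma~\ref{lem:periods}(1), the set $p(\vec y+\Per(\vec G))$ is tame for every configuration $p(\vec y)$ met along $\pi^m$. We claim that $r(\vec y+\Per(\vec G'))$ is tame for one of these configurations $r(\vec y)$.

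In case~(a), let $p(\vec y')\step r(\vec y)$ be a step along $e$, and let $L_j$ be the tame linear sets that define $e$. One of them has $\vec v$ among its periods, so
\[
r(\vec y+\Per(\vec G'))\ \subseteq\ r(\vec y+\Per(\vec G)+\N\vec v)\ \subseteq\ \Post\Bigl(p(\vec y'+\Per(\vec G))\cup\bigcup\nolimits_jL_j\Bigr).
\]
In case~(b), let $r(\vec y)$ be the first visit to $r$. Following $\sigma^\lambda$ gives $r(\vec y)\steps r(\vec y+\lambda\vec v)$. Hence $r(\vec y+\vec u)\steps r(\vec y+\vec g)$ by~\eqref{eq:shift}, and Lemma~\ref{lem:periods}(2) applies. This proves the claim.

The rest of $\pi^m$ leads from $r(\vec y)$ to $q(\vec x+m\vec d)$, where $\vec d$ is the displacement of $\pi$. So $q(\vec x+m\vec d+\Per(\vec G'))$ is tame by Lemma~\ref{lem:periods}(1), and $\vec x+m\vec d\equiv\vec z\pmod m$.
\end{proof}

\begin{corollary}\label{cor:cone}
There is an available set $\vec G$ such that $\vec K\subseteq\Con(\vec G)$.
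\end{corollary}
\begin{proof}
By Fact~\ref{fact:cones}(1), the cone $\vec K$ has finitely many generators. We start from the available set of Lemma~\ref{lem:start} and enlarge it so that its cone contains each generator $\vec g$ in turn. By Fact~\ref{fact:cones}(2), we have $\vec g=\vec s+\vec t$, where $\vec s$ and $\vec t$ are non-negative multiples of vectors of $\vec A$.

If $\vec s\ge\vec 0$, we apply Lemma~\ref{lem:extend} to $\vec 0+\vec s$ and then to $\vec s+\vec t$. The case $\vec t\ge\vec 0$ is symmetric. Otherwise both vectors have a negative component. Since $\vec s+\vec t\ge\vec 0$, up to exchanging $\vec s$ and $\vec t$ we have
\[
\vec s(1)<0<\vec s(2)\quad\text{and}\quad\vec t(2)<0<\vec t(1).
\]
As $\vec w\gg\vec 0$, there are rationals $\mu,\nu>0$ such that $\vec w+\mu\vec s$ is a positive multiple of $(0,1)$ and $\vec w+\nu\vec t$ is a positive multiple of $(1,0)$. Applying Lemma~\ref{lem:extend} to these two vectors gives an available set whose cone is all of $\Q_{\ge0}^2$.
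\end{proof}

\subsection{Wrap-Up}\label{sec:wrap}

\begin{lemma}\label{lem:almost}
For every $L\in\LL$, the set $q_L(\vec Y_L)$ is almost tame.
\end{lemma}
\begin{proof}
Let $q$, $\vec b$, $\vec Y$, $\vec A$ and $\vec K$ be as in Section~\ref{sec:available}. If no $\vec z\in\vec Y$ satisfies $\vec z\gg\vec b$, then each $\vec z\in\vec Y$ has $0\le\vec z(i)\le\vec b(i)$ for some $i$. In that case $q(\vec Y)$ is covered by finitely many lines, by Fact~\ref{fact:strip}.

Otherwise, Corollary~\ref{cor:cone} and Fact~\ref{fact:cones}(3) provide an available set $\vec G$ and an integer $m\ge1$ such that $\vec K\cap m\Z^2\subseteq\Per(\vec G)$. Let $\Lambda$ consist of the two coordinate forms and of finitely many forms that define $\Con(\vec A)$. Then $\vec K$ is the set of vectors on which all forms of $\Lambda$ are non-negative. Each form of $\Lambda$ is bounded below on $\vec Y$, because $\vec Y\subseteq\N^2\cap(\vec b+\Con(\vec A))$.

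There are finitely many residue classes modulo $m$, so it suffices to treat the vectors of $\vec Y$ in one class that meets $\vec Y$. As $\vec G$ is available, this class contains a vector $\vec x$ such that $q(\vec x+\Per(\vec G))$ is tame. Let $\vec z\in\vec Y$ be in the class. If $\vec z-\vec x\in\vec K$, then $\vec z-\vec x\in\Per(\vec G)$, and $q(\vec z)$ belongs to this tame set. If not, then $\ell(\vec z)<\ell(\vec x)$ for some $\ell\in\Lambda$. For each $\ell\in\Lambda$, the set $\{q(\vec z)\mid\vec z\in\vec Y,\ \ell(\vec z)<\ell(\vec x)\}$ is covered by finitely many lines, by Fact~\ref{fact:strip}.
\end{proof}

\begin{theorem}[\cite{BHLS25}]\label{thm:main}
The reachability set of any $2$-BVASS $\B$ is semilinear, and there is an algorithm that computes a presentation of it from $\B$.
\end{theorem}
\begin{proof}
We show by induction on $|\Delta|$ that $R$ is tame. If $\Delta=\emptyset$, then $R=\emptyset$. Otherwise, each $R_\delta$ is tame for $(Q,\Delta\setminus\{\delta\})$ by induction, hence tame for $\B$. So~\eqref{eq:IH} holds. By Lemmas~\ref{lem:decomposition} and~\ref{lem:almost}, the set $R$ is almost tame, and by Lemma~\ref{lem:lines} it is tame. By Lemma~\ref{lem:correct}, the algorithm of Section~\ref{sec:algo} therefore terminates with a presentation of $R$.
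\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have shown that fair acceleration of loops computes the reachability set of every $2$-BVASS in finitely many rounds. This proves the theorem of~\cite{BHLS25} and, for rules with at most one input state, the two-counter theorem of~\cite{HP79}. The dimension matters in two places: the level sets of a form are one-dimensional (Fact~\ref{fact:strip}), and the generators of a cone can be collected without leaving the non-negative quadrant (Corollary~\ref{cor:cone}). Like the original proof, ours gives no bound on the running time or on the size of the presentation.

\end{document}
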